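# Convergence and large-order behavior of the scattering expansion for localization in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse localization length of a chain of i.i.d. scatterers has a formal expansion in the reflection strength λ, due to Culver, Sathe, and Roy. We bound its coefficients and remainders at every order and show that its convergence is governed by the smoothness of the phase disorder. For analytic phase disorder, the series converges to the true inverse localization length. For every non-analytic phase law, it diverges after almost every perturbation in an explicit family that leaves this law fixed. For scatterers of equal strength whose phase law has nonnegative Fourier coefficients, convergence is equivalent to analyticity, with no exceptions. For a quantum walk with flat phase disorder at zero quasienergy, the coefficient of λ^{2j} is (−1)^{j−1}(2j)![(1+o(1))/(π ln j)]^{2j}. Although this series diverges, a suitable truncation has error at most λ^{c/λ}.

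## I. Introduction

Few models of Anderson localization can be solved exactly, so most analytical results on the localization length are perturbative. Culver, Sathe, and Roy [1] developed an expansion in the reflection strength of a single scatterer that places no restriction on the strength of phase disorder. This makes it useful for layered media and discrete-time quantum walks (DTQWs). Their main result is a recursion that generates all orders from single-site averages. The recursion is formal: it gives no error estimate and does not say whether the series converges.

In this paper, we address both questions. We write each coefficient as a sum over paths among the Fourier modes of the reflection phase. Mode ℓ couples to its neighbors with strength of order λℓ, and it is damped by the ℓth Fourier coefficient of the phase disorder. The balance of these two effects defines a sequence H_j that controls the series.

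Our first main result is that the coefficient of λ^{2j} is at most (CH_j)^{2j}, with a similar bound on the remainder, and that this rate is attained. Since H_j is bounded exactly when the phase law is analytic, we obtain necessary and sufficient conditions for convergence. Our second main result is the large-order behavior, including the constant, when the Fourier coefficients are nonnegative and decay as a power.

We consider one channel and i.i.d. disorder, with a phase law independent of λ. The last restriction excludes the weak-disorder expansion of the Anderson model.

Section II gives the setup and reviews prior work. Section III treats convergence and Sec. IV the large-order behavior. We conclude in Sec. V.

## II. Setup and review of prior work

### A. Setup

We write the reflection amplitudes of site n as

$$r_n=\lambda a_n,\qquad r_n'=-\lambda w_n\bar a_n,\qquad |a_n|\le1,\quad |w_n|=1,\quad 0\le\lambda<1 .$$

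By unitarity, w_n is the phase factor of the product t_n t_n′ of the transmission amplitudes. The pairs (w_n,a_n) are i.i.d., with an arbitrary joint law. Let ν be the law of w, and let χ_ℓ = ⟨w^ℓ⟩. Throughout, we make the nonresonance assumption of Ref. [1]:

$$\chi_\ell\neq1\qquad(\ell\ge1).$$

We call ν *analytic* if it has a real-analytic density, which is equivalent to exponential decay of χ_ℓ. We sometimes also assume *Cramér's condition*, sup_{ℓ≥1}|χ_ℓ| < 1, which holds whenever ν has an absolutely continuous component.

Let z_N be the right-to-left reflection amplitude of the first N sites, and let s_N be minus the logarithm of their transmission coefficient. The exact composition rules [1] are

$$z_N=w_N\frac{z_{N-1}-\lambda\bar a_N}{1-\lambda a_Nz_{N-1}},\qquad s_N-s_{N-1}=-\ln(1-\lambda^2|a_N|^2)+2\,\mathrm{Re}\ln(1-\lambda a_Nz_{N-1}),\tag{2.1}$$

with z_0 = s_0 = 0. The limit

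$$\Gamma(\lambda)\equiv 2/L_{\rm loc}=\lim_{N\to\infty}\langle s_N\rangle/N$$

exists by the Furstenberg–Kesten theorem [2]. The scattering expansion is the formal series Σ_{j≥1} c_j λ^{2j} for Γ.

We call the case a ≡ 1 the *fixed-strength chain*. Any chain with |a| = 1 and with the phases of r_n and r_n′ independent reduces to it, with the same ν. To see this, apply Eq. (2.1) to the variable z_N a_{N+1}. The phase factors become w_N ā_N a_{N+1}, which are i.i.d. with law ν.

To measure smoothness, we define

$$h_\ell=\frac{\ell}{1-\ln|\chi_\ell|},\qquad H_j=\max(1,h_1,\dots,h_j),\tag{2.2}$$

with h_ℓ = 0 if χ_ℓ = 0. Then 1 ≤ H_j ≤ j, and H_j is bounded if and only if ν is analytic.

To allow correlations between w and a, let Ĥ_j be defined in the same way with |χ_ℓ| replaced by

$$\kappa_\ell=\max_{p+q\le\ell/2}|\langle w^\ell\bar a^pa^q\rangle| .$$

If w and a are independent, then Ĥ_j = H_j. Finally, we set δ_j = min(1, |1−χ_1|, …, |1−χ_j|).

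### B. Review of prior work

Lambert and Thorpe [3] found c_1 and c_2 for identical scatterers with random spacings. Schrader et al. [4] established the leading order rigorously in a general setting. Reference [1] gives c_2 in general and the formal recursion for all c_j.

Rigorous expansions to all orders are known for random perturbations of deterministic matrices [5,6], with remainder constants that may grow with the order. Sire and Krapivsky [7] argued heuristically that the weak-disorder series for random Fibonacci sequences diverges.

Two works are closer to ours. Joye [8] proved, by a path expansion, that the density of states of random unitary band matrices is analytic for suitable analytic phase laws and ranges of the reflection coefficient. Havret [9] proved a regular expansion for the Derrida–Hilhorst matrices [10], in which w is replaced by a positive random variable Z. His argument iterates the moment equations, as ours does, and yields coefficients of alternating sign. He lists analyticity at zero coupling for Z ≤ 1 as open, except when Z stays away from 1, where it follows from Ruelle's theorem [11]. We settle this question in Appendix B.

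The use of polynomial inequalities and potential theory to pass from one divergent example to generic divergence follows Pérez-Marco [12]. We know of no earlier convergence criterion or large-order formula for the scattering expansion.

## III. Convergence of the scattering expansion

### A. Overview

We begin with bounds that hold for any joint law of (w,a). Numerical constants are not optimized.

**Theorem 1.** Let B_j = 55Ĥ_j/δ_j. Then |c_j| ≤ 2B_j^{2j}, and whenever λB_{2J} < 1,

$$\Big|\Gamma(\lambda)-\sum_{j<J}c_j\lambda^{2j}\Big|\le\frac{2(\lambda B_{2J})^{2J}}{1-\lambda B_{2J}} .\tag{3.1}$$

If κ_ℓ decays exponentially, then B = sup_j B_j is finite, and the series converges to Γ(λ) for λ < 1/B.

When B_j is unbounded, we truncate at the largest J with λB_{2J} ≤ 1/e, which gives an error of at most 4e^{−2J}. Under Cramér's condition and for small λ, this yields the following bounds, with c > 0 depending on the disorder.

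| Decay of κ_ℓ | Truncation error |
|---|---|
| none assumed | exp(−c/λ) |
| power law | λ^{c/λ} |
| exp(−const·ℓ^β), 0 < β < 1 | exp(−cλ^{−1/(1−β)}) |

For non-analytic ν, we define the growth exponent

$$\rho=\limsup_{j\to\infty}\frac{\ln|c_j|}{2j\ln H_j}.$$

Since H_j → ∞, any ρ > 0 implies zero radius of convergence. Theorem 1 gives ρ ≤ 1 if Cramér's condition holds and a is independent of w. The next two theorems show that this bound is sharp.

**Theorem 2.** Consider a fixed-strength chain with all χ_ℓ ≥ 0. The series has a positive radius of convergence if and only if ν is analytic. Otherwise ρ ≥ 1, with equality under Cramér's condition.

**Theorem 3.** Let ν be non-analytic.

(a) Take any law of (w,a) with w distributed according to ν. Keep each w_n, and independently replace a_n by 0, by 1, or by σe^{iϑ_n}, with respective probabilities ξ_0, ξ_1, ξ_2. Here the ϑ_n are independent uniform phases and 0 ≤ σ ≤ 1. Then ρ ≥ 1 for Lebesgue-almost every (ξ_0,ξ_1,ξ_2,σ).

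(b) Assume Cramér's condition. Let ν^s be the law of the ratio of two independent copies of w. Then the fixed-strength chain with phase law (1−t)ν + tν^s has ρ = 1 for all t ∈ [0,1] outside a set of logarithmic capacity zero. Here H_j is that of ν.

Together, Theorems 1 and 3(a) classify all nonresonant phase laws: **the expansion converges for every law of a independent of w if and only if ν is analytic.** For |χ_ℓ| = exp(−ℓ^{β+o(1)}) with 0 ≤ β < 1, the value ρ = 1 means that the series in λ² has Gevrey order exactly 2(1−β).

Some positivity or genericity assumption is needed for divergence. For example, the fixed-strength chain with constant w is periodic. It has Γ = 0 for small λ, so all c_j vanish.

### B. General calculation

#### 1. Sum over paths

Choose a subsequence of N along which all the averages N^{−1}Σ_{n<N}⟨z_n^ℓ⟩ converge, and call their limits m_ℓ. Then m_0 = 1 and |m_ℓ| ≤ 1. No assumption of localization is needed.

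Raise the first equation in (2.1) to the power ℓ, expand binomially, and average. The expansion converges absolutely because λ < 1. Moving the λ-independent term to the left gives

$$m_\ell=\sum_{(p,q)\ne(0,0)}(-1)^p\lambda^{p+q}K_\ell(p,q)\,m_{\ell-p+q},\qquad K_\ell(p,q)=\binom{\ell}{p}\binom{\ell+q-1}{q}\frac{\langle w^\ell\bar a^pa^q\rangle}{1-\chi_\ell},\tag{3.2}$$

where ℓ ≥ 1, 0 ≤ p ≤ ℓ, and q ≥ 0. The second equation in (2.1) gives

$$\Gamma=-\langle\ln(1-\lambda^2|a|^2)\rangle+2\,\mathrm{Re}\,\Omega,\qquad\Omega=-\sum_{\ell\ge1}\frac{\lambda^\ell}{\ell}\langle a^\ell\rangle m_\ell .\tag{3.3}$$

These are the equations solved formally in Ref. [1], where m_ℓ is written 2πp_{∞,−ℓ}.

Repeated substitution of (3.2) into (3.3) generates *paths*. A path starts at a level ℓ_0 ≥ 1 and takes steps (p,q), each leading from level ℓ to level ℓ−p+q. Its *order* is ℓ_0 + Σ(p+q). Its *weight* is ⟨a^{ℓ_0}⟩/ℓ_0 times the product of the factors K_ℓ(p,q).

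A path is *complete*, and stops, when it reaches level 0. In that case Σp = ℓ_0 + Σq ≡ j. Thus its order is 2j, its levels are at most j, and its sign in Ω is (−1)^{j−1}. If Ω_j is the total weight of the complete paths of order 2j, then

$$c_j=\frac{\langle|a|^{2j}\rangle}{j}+2(-1)^{j-1}\,\mathrm{Re}\,\Omega_j .\tag{3.4}$$

As a check, take a ≡ 1 and write u_ℓ = χ_ℓ/(1−χ_ℓ). Then Ω_1 = u_1 and Ω_2 = u_1² + ½u_2(1+2u_1)², in agreement with Ref. [1].

#### 2. Proof of Theorem 1

Let n = p+q. By Vandermonde's identity,

$$\binom{\ell}{p}\binom{\ell+q-1}{q}\le\binom{2\ell+q-1}{n}\le\big[e(1+2\ell/n)\big]^n .$$

If n > ℓ/2, this is at most (5e)^n. If n ≤ ℓ/2, it is at most (5eℓ/2n)^n, and the average in K_ℓ is at most κ_ℓ = e^{−M} in modulus. Since ne^{M/n} ≥ n+M ≥ 1+M, we have (ℓ/n)^nκ_ℓ ≤ Ĥ_ℓ^n. In both cases, using 5e < 55/4,

$$|K_\ell(p,q)|\le(B_j/4)^{p+q}\qquad(\ell\le j).\tag{3.5}$$

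There are at most 4^n/2 paths of order n, complete or not. Indeed, n has 2^{n−1} compositions, and a part of size k splits into (p,q) in at most k+1 ≤ 2^k ways. Hence |Ω_j| ≤ ½B_j^{2j}, and the bound on c_j follows from (3.4).

For the remainder, substitute (3.2) into every term of (3.3) whose path is incomplete and has order below 2J. The process ends after finitely many rounds. The complete paths of order below 2J give the terms with j < J.

Every other term is a path of some order n ≥ 2J, multiplied by ±λ^n m_ℓ for some ℓ. Each of its steps starts below level 2J, because the level never exceeds the order accumulated so far. By (3.5) and |m_ℓ| ≤ 1, these terms contribute at most Σ_{n≥2J}(λB_{2J})^n to 2 Re Ω. The tail of the logarithm in (3.3) is at most λ^{2J}/(1−λ²). This proves (3.1).

If κ_ℓ decays exponentially, then Ĥ_j is bounded and χ_ℓ → 0, so inf_j δ_j > 0. Letting J → ∞ in (3.1) proves convergence. ∎

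#### 3. Proof of Theorem 2

The lower bounds come from paths that remain at one weakly damped level. Take L with h_L ≥ 2, and set k = ⌈1 − ln|χ_L|⌉. Then k ≤ 2L/h_L ≤ L and |u_L| ≥ |χ_L|/2 ≥ e^{−k}.

Consider the path that starts at L, makes n loops (k,k), and ends with the step (L,0). Its order is 2j, where j = L+nk. In the fixed-strength chain its weight is

$$\mathcal W=\frac{u_L^{\,n+1}}{L}\left[\binom Lk\binom{L+k-1}{k}\right]^n .$$

Each binomial is at least (L/k)^k ≥ (h_L/2)^k, and k(n+1) ≤ j. Therefore

$$|\mathcal W|\ge(4e^2)^{-j}\,h_L^{2(j-L)} .\tag{3.6}$$

In Appendix A we show that, if H_j is unbounded, there is a sequence of such paths with j → ∞ and

$$|\mathrm{Re}\,\mathcal W|\ge\tfrac12|\mathcal W|,\qquad\liminf\frac{\ln|\mathcal W|}{2j\ln H_j}\ge1 .\tag{3.7}$$

If all χ_ℓ ≥ 0, every path has nonnegative weight. Thus Ω_j ≥ 𝒲 and |c_j| ≥ 2𝒲 − 1, which gives ρ ≥ 1. The remaining statements follow from Theorem 1. ∎

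#### 4. Proof of Theorem 3(a)

For general ν the path weights can cancel. We isolate a family of paths with a common phase by extracting one monomial in the perturbation parameters.

Let V ⊂ ℝ⁴ be the convex set of allowed (ξ_0,ξ_1,ξ_2,σ). The χ_ℓ are constant on V. A path of order 2j has at most 2j factors, each affine in the ξ's, and its degree in σ is at most 2j. Hence c_j is a real polynomial on V of degree at most 4j.

On the face ξ_0+ξ_1+ξ_2 = 1, we have

$$\langle a^\ell\rangle=\xi_1,\qquad\langle w^\ell\bar a^pa^q\rangle=\chi_\ell\,(\xi_1+\xi_2\sigma^{2p}\delta_{pq})\quad\text{for }(p,q)\ne(0,0).$$

Consider the coefficient of ξ_1²ξ_2^nσ^{2(j−L)} in Ω_j. The start of the path and its last step each supply a factor ξ_1. All other steps must therefore be loops, and there are n of them. The power of σ forces the starting level to be L.

Every contributing path thus has a weight equal to a positive multiple of u_L^{n+1}, and one of these weights is 𝒲. The first term in (3.4) is linear in the ξ's and does not contribute. Along the sequence (3.7), the corresponding coefficient of c_j therefore has modulus at least 2|Re 𝒲| ≥ |𝒲|.

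The coefficients of a polynomial of degree at most 4j are bounded by C^j times its supremum on the cube 0 ≤ ξ_1, ξ_2, σ ≤ ½. This cube lies in the face, so

$$\sup_V|c_j|\ge C^{-j}|\mathcal W| .\tag{3.8}$$

We now use the Brudnyi–Ganzburg inequality [13]. For a real polynomial F on a convex body V ⊂ ℝ^d and a subset E of positive measure, it states that

$$\sup_V|F|\le\big(4d\,|V|/|E|\big)^{\deg F}\sup_E|F| .$$

Suppose that (|c_j|/sup_V|c_j|)^{1/j} → 0 along our sequence on a set of positive measure. By Egorov's theorem the convergence is uniform on a subset of positive measure, which contradicts this inequality.

Thus, at almost every point of V, there is a constant C′ such that |c_j| ≥ C′^{−j}|𝒲| infinitely often. Since H_j → ∞, Eq. (3.7) gives ρ ≥ 1. ∎

#### 5. Proof of Theorem 3(b)

The Fourier coefficients of the mixture are χ_ℓ(t) = (1−t)χ_ℓ + t|χ_ℓ|². For complex t in the η-neighborhood U of [0,1], we have |χ_ℓ(t)| ≤ (1+2η)|χ_ℓ|. For small η, these coefficients stay uniformly away from 1, and the sequence (2.2) built from them is at most 2H_j.

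The bound on Ω_j in Sec. III B 2 uses only these two facts. Hence

$$c_j(t)=\frac1j+(-1)^{j-1}\Big[\Omega_j(t)+\overline{\Omega_j(\bar t)}\Big]$$

is holomorphic on U and bounded there by (CH_j)^{2j}.

For large j, the functions v_j = ln|c_j(t)|/(2j ln H_j) are therefore subharmonic and uniformly bounded above, and v = limsup v_j ≤ 1. At t = 1 the Fourier coefficients |χ_ℓ|² are nonnegative, and their sequence (2.2) lies between H_j/2 and H_j. Theorem 2 gives v(1) = 1.

By the Brelot–Cartan theorem [14], the upper regularization v* is subharmonic and equals v outside a set of capacity zero. It attains its maximum at the interior point t = 1, so v* ≡ 1. ∎

### C. Application to disordered wires

Consider identical barriers with reflection coefficient R = λ² and i.i.d. spacings d_n. This is the problem of Ref. [3]. It reduces to the fixed-strength chain, with w equal to e^{2ikd_n} times a constant phase, where k now denotes the momentum.

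The series in R converges near R = 0 whenever 2kd_n has an analytic density modulo 2π. At the opposite extreme, suppose that arg w has the law of a difference of two i.i.d. variables, as for a triangular distribution of spacings at a Bragg condition. Then χ_ℓ ≥ 0, and the series diverges for every non-analytic law.

### D. Application to discrete-time quantum walks

In the walk realized by Schreiber et al. [15], a coin of fixed angle θ is followed by independent random phases φ_↑ and φ_↓. At quasienergy ω, the reflection amplitudes are [1]

$$r=-e^{i(\omega+\phi_\downarrow)}\sin\theta,\qquad r'=e^{i(\omega+\phi_\uparrow)}\sin\theta ,$$

up to opposite constant phases. This is a fixed-strength chain with λ = sin θ. If both phases have the law of φ, then

$$\chi_\ell=e^{2i\ell\omega}\langle e^{i\ell\phi}\rangle^2 .\tag{3.9}$$

If φ has an analytic density, such as a wrapped Gaussian, the series converges on an interval of λ that is independent of ω. If φ is symmetric and ω = 0, then χ_ℓ ≥ 0, and analyticity is also necessary for convergence.

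For φ uniform in [−W,W], the truncation error is at most λ^{c/λ} at every ω. The same holds for the other main example of Ref. [1], flat disorder in the overall phase of the coin, for which κ_ℓ = O(1/ℓ).

## IV. Large-order behavior

### A. Overview of results

When the Fourier coefficients decay as a power, we can go beyond the exponent ρ.

**Theorem 4.** Consider a fixed-strength chain with |χ_ℓ| ≤ Cℓ^{−τ}, where τ > 0. Then

$$|c_j|\le(2j)!\left[\frac{2+o(1)}{\pi\tau\ln j}\right]^{2j}.$$

If also χ_ℓ ≥ 0 and max(χ_ℓ,χ_{ℓ+1}) ≥ ℓ^{−τ}/C for all ℓ, then

$$c_j=(-1)^{j-1}(2j)!\left[\frac{2+o(1)}{\pi\tau\ln j}\right]^{2j}.\tag{4.1}$$

For the walk (3.9) with flat disorder and ω = 0, we have χ_ℓ = sin²(ℓW)/(ℓW)². Since |sin ℓW| + |sin(ℓ+1)W| ≥ |sin W|, the hypotheses hold with τ = 2 for every 0 < W < π. Thus

$$c_j=(-1)^{j-1}(2j)!\left[\frac{1+o(1)}{\pi\ln j}\right]^{2j}.\tag{4.2}$$

The leading behavior is independent of the disorder strength. It disappears abruptly at W = π, where c_j = 1/j.

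### B. Analytical calculation

A Dyck path is a nonnegative walk from 0 to 0 with increments ±1. For an edge e, let y_e be the height of its upper end. We use the classical formula [16] for the Euler numbers, defined by sec x = ΣE_{2j}x^{2j}/(2j)!:

$$\sum_{\text{Dyck paths of length }2j}\ \prod_ey_e=E_{2j}\sim\frac4\pi\,(2j)!\left(\frac2\pi\right)^{2j}.\tag{4.3}$$

#### 1. Upper bound

A step (p,q), with n = p+q, can be refined in $\binom np$ ways into p down edges and q up edges. We refine the start of a path into ℓ_0 up edges. A complete path then becomes a Dyck path of length 2j, together with the set of times at which steps begin. These data determine the original path.

Fix 0 < η < ½, and set

$$b=\lceil\eta j\rceil,\qquad\Theta=\frac{1+\eta}{(1-\eta)^2\,\tau\ln(\eta j)} .$$

We claim that, for large j and for every refinement of a step from a level ℓ ≤ j,

$$|K_\ell(p,q)|\le\binom np|u_\ell|\frac{(\ell+n)^n}{n!}\le\eta\binom np\prod_e\Theta\,(y_e+b).\tag{4.4}$$

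The first inequality is immediate from (3.2). For the second, choose ℓ_* ≥ 3 such that |u_ℓ|ℓ^{(1−η)τ} ≤ η for ℓ > ℓ_*.

Suppose first that ℓ > ℓ_* and n ≤ ηℓ. Using 1/n! ≤ e^M M^{−n} with M = (1−η)τ ln ℓ, we get

$$|u_\ell|\frac{(\ell+n)^n}{n!}\le\eta\left[\frac{(1+\eta)\ell}{M}\right]^n .$$

Every edge of the step has y_e ≥ (1−η)ℓ. Hence

$$\frac{\ell}{\ln\ell}\le\frac{\max(\ell,\eta j)}{\ln(\eta j)}\le\frac{y_e+b}{(1-\eta)\ln(\eta j)},$$

which gives (4.4).

In all other cases, ℓ/n is bounded by a constant depending on η, so |u_ℓ|(ℓ+n)^n/n! ≤ ηC_η^n. This suffices because Θb → ∞. For the same reason, the starting weight 1/ℓ_0 is at most the product of Θ(y_e+b) over the first ℓ_0 edges.

Each step carries a factor η, so summing over the times at which steps begin gives at most (1+η)^{2j}. Adding b up edges before a Dyck path and b down edges after it shows that Σ∏(y_e+b) ≤ E_{2j+2b}/b!². Therefore

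$$|\Omega_j|\le[(1+\eta)\Theta]^{2j}\,\frac{E_{2j+2b}}{b!^2}\le(2j)!\left[\frac{2(1+\eta)\Theta}{\pi}\right]^{2j}e^{O(\eta\ln(1/\eta))\,j}.$$

Letting j → ∞ and then η → 0 proves the upper bound.

#### 2. Lower bound

Let n_0 = ⌈τ ln j⌉, and call a level ℓ ≤ j *good* if χ_ℓ ≥ e^{−n_0}/C. By hypothesis, at least one of any two adjacent levels is good. Now let b be a good level in {2n_0+2, 2n_0+3}.

Take a Dyck path of length 2j−2b and raise it by b. Cut it into blocks, ending each block at the first good level reached after at least n_0 edges, or at the end of the path. Every block has length n_0 or n_0+1, except that the last may be shorter.

Regard a block with p down edges and q up edges as a step (p,q). Starting at b and finishing with (b,0), we obtain a complete path of order 2j whose steps all begin at good levels. A given complete path arises from at most $\prod\binom np$ Dyck paths.

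In a block of length n that starts at level ℓ, the heights before raising satisfy y_e ≤ ℓ−b+n ≤ ℓ−n. Since u_ℓ ≥ χ_ℓ,

$$K_\ell(p,q)\ge\binom np\chi_\ell\frac{(\ell-n)^n}{n!}\ge\binom np\frac{e^{-n_0}}{C\,n!}\prod_ey_e .$$

All weights are nonnegative, so

$$\Omega_j\ge\frac{e^{-n_0}}{Cb}\sum_{\text{Dyck paths}}\ \prod_ey_e\prod_{\text{blocks}}\frac{e^{-n_0}}{C\,n!}.$$

For large j, Stirling's formula shows that each factor in the last product is at least n_0^{−n−1}. The only exception is the final block, whose factor is at least e^{−O(n_0 ln n_0)}. There are at most 2j/n_0 + 1 blocks, so this product is at least n_0^{−2j}e^{−o(j)}.

Since b = O(ln j), Eq. (4.3) now gives

$$\Omega_j\ge E_{2j-2b}\,n_0^{-2j}e^{-o(j)}=(2j)!\left[\frac{2+o(1)}{\pi\tau\ln j}\right]^{2j}.$$

With (3.4) and the upper bound, this proves (4.1). ∎

## V. Conclusion

We have bounded the error of the scattering expansion at every order and identified analyticity of the phase disorder as the condition for its convergence. The divergence in the non-analytic case comes from high harmonics of the reflection phase, which are strongly coupled and only weakly damped. It is compatible with accurate low-order results, since under Cramér's condition the truncation error can be made exponentially small in 1/λ.

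We have not proved divergence for each individual non-analytic law with Fourier coefficients of varying phase. An example is the flat walk at a prescribed nonzero quasienergy, for which we have the upper bounds and the generic statements of Theorem 3. It would also be interesting to determine whether the divergent series is Borel summable, and whether the expansion of the variance in Ref. [1] obeys the same criterion.

## Appendix A: Choice of the paths in Eq. (3.7)

Assume that H_j is unbounded, and fix an integer A ≥ 2. There are arbitrarily large i with

$$\ln H_{3Ai}\le(1+1/A)\ln H_i .$$

Otherwise, ln H_j would grow exponentially along a geometric sequence of j, contradicting H_j ≤ j.

For such an i, choose L ≤ i with h_L = H_i. Define k as in Sec. III B 3, and let n_* = ⌈AL/k⌉. Since |cos x| < ½ implies |cos 2x| > ½, at least one of the choices n+1 = n_* and n+1 = 2n_* gives |Re 𝒲| ≥ |𝒲|/2.

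Because k ≤ L, both choices give AL ≤ j ≤ 3AL. Hence j−L ≥ (1−1/A)j and ln h_L ≤ ln H_j ≤ (1+1/A) ln h_L. Equation (3.6) then yields

$$\frac{\ln|\mathcal W|}{2j\ln H_j}\ge\frac{A-1}{A+1}-\frac{\ln(4e^2)}{2\ln H_i}.$$

Taking A → ∞, with i → ∞ chosen for each A, proves (3.7).

## Appendix B: The Derrida–Hilhorst matrices

Let Z ∈ (0,1] be nondeterministic, and let 𝓛(ε) be the Lyapunov exponent of the i.i.d. matrices with rows (1, ε) and (εZ, Z). Reference [9] shows that 𝓛 = ⟨ln(1+ε²X)⟩, where X is the stationary variable of the iteration X ↦ Z(1+X)/(1+ε²X) started from 0.

For 0 < ε < 1, the variable z = −εX stays in [−1,0]. It obeys the first equation in (2.1) with a = 1, w = Z, and λ = ε. Thus 𝓛 = Ω, with χ_ℓ = ⟨Z^ℓ⟩ ∈ (0,1).

The estimates for Ω in Secs. III B 1–3 use only |w| ≤ 1, so they apply here. The moments ⟨Z^ℓ⟩ decay exponentially exactly when ess sup Z < 1. If ess sup Z = 1, the asymptotic series of 𝓛 therefore diverges. Together with the known case [9,11], this shows that 𝓛 is analytic at ε = 0 if and only if ess sup Z < 1.

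## References

[1] A. B. Culver, P. Sathe, and R. Roy, Phys. Rev. B **109**, 064201 (2024), arXiv:2211.13368; see also arXiv:2210.07999.

[2] H. Furstenberg and H. Kesten, Ann. Math. Statist. **31**, 457 (1960).

[3] C. J. Lambert and M. F. Thorpe, Phys. Rev. B **27**, 715 (1983).

[4] R. Schrader, H. Schulz-Baldes, and A. Sedrakyan, Ann. Henri Poincaré **5**, 1159 (2004).

[5] M. Campanino and A. Klein, Commun. Math. Phys. **130**, 441 (1990).

[6] C. Sadel and H. Schulz-Baldes, Ann. Probab. **38**, 2224 (2010).

[7] C. Sire and P. L. Krapivsky, *Random Fibonacci sequences*, arXiv:cond-mat/0106457.

[8] A. Joye, *Density of states and Thouless formula for random unitary band matrices*, arXiv:math-ph/0303047, Theorem 5.2.

[9] B. Havret, Math. Phys. Anal. Geom. **22** (2019), arXiv:1804.06166.

[10] B. Derrida and H. J. Hilhorst, J. Phys. A **16**, 2641 (1983).

[11] D. Ruelle, Adv. Math. **32**, 68 (1979).

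[12] R. Pérez-Marco, Ann. of Math. **157**, 557 (2003).

[13] Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. **7**, 345 (1973).

[14] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Sec. 3.4.

[15] A. Schreiber et al., Phys. Rev. Lett. **106**, 180403 (2011).

[16] P. Flajolet, Discrete Math. **32**, 125 (1980).
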